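\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\ker}{\operatorname{Ker}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Hom}{\operatorname{Hom}}

\newenvironment{proof}{\par\noindent{\bf Proof.}}{$\qed$\par\bigskip}
\newcommand{\qed}{\enspace\vrule height6pt width4pt depth2pt}

\begin{document}

\title{Two-sided braces whose multiplicative group has two conjugacy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Over every field, a Jacobson radical algebra is constructed whose
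adjoint group is infinite and has exactly two conjugacy classes. In
particular, the multiplicative group of a two-sided brace can be a
non-abelian simple group. More precisely, it is proved that every
radical subalgebra of a division algebra embeds in such an algebra.
This yields irretractable involutive solutions of the Yang-Baxter
equation whose permutation group has two conjugacy classes. It is also
shown that an amenable group embeds in the adjoint group of a radical
algebra of characteristic zero if and only if it is locally indicable.
As a consequence, there is one countable adjoint group with two
conjugacy classes that contains the structure group of a finite solution
precisely when the solution is a multipermutation solution.
\end{abstract}

\section{Introduction}

A set-theoretic solution of the Yang-Baxter equation consists of a set
$X$ and a bijection $r$ of $X\times X$ satisfying
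$$(r\times\id)(\id\times r)(r\times\id)=(\id\times r)(r\times\id)(\id\times r).$$
Their study was proposed by Drinfeld \cite{D}. The involutive
non-degenerate solutions were connected with group theory in
\cite{ESS,GIVdB}, and with ring theory by Rump \cite{R}, who introduced
braces for this purpose. A left brace is an abelian group $(B,+)$ with a
second group operation $\circ$ such that
$$a\circ(b+c)+a=a\circ b+a\circ c,$$
for all $a,b,c\in B$. It is two-sided if the mirror image of this
identity also holds. Rump observed that two-sided braces are the same as
Jacobson radical rings. The two products are related by
$a\circ b=a+b+ab$, so the multiplicative group of the brace is the
adjoint group of the ring.

Two of the main problems in this area are to describe the simple braces
and to decide which groups are multiplicative groups of braces. Both are
discussed by Bachiller, Ced\'o, Jespers and Okni\'nski in \cite{BCJO},
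where irretractable solutions are used to produce braces with trivial
socle. In the finite case the simplicity of a brace does not come from
the simplicity of its multiplicative group, apart from the groups of
prime order, because this group is solvable \cite{ESS}. Finite two-sided
braces are even more restricted. They are nilpotent rings, so the
non-zero ones have a non-trivial socle and a nilpotent multiplicative
group (see \cite{CJO}).

Some of these restrictions hold for all two-sided braces. Amberg,
Dickenschied and Sysak \cite{ADS} proved that the adjoint group of every
radical ring has a (generalized) series with abelian factors, and that
its finite subgroups are nilpotent. It is therefore natural to ask
whether an adjoint group can be non-abelian and simple. Ideals are
normal subgroups of the adjoint group, so the ring would have to be a
simple radical ring. The existence of such rings was a long-standing
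problem, solved by S\k{a}siada (see \cite{SC}). Later Dubrovin \cite{Du}
obtained examples from chain domains, and Smoktunowicz \cite{Sm}
constructed a simple nil ring. The closest earlier work that we know of
is that of Cohn \cite{C1} on embedding radical rings in simple radical
rings; Valitskas \cite{V} showed that such an embedding does not always
exist. We claim no novelty for the simplicity of our rings as rings. We
know of no earlier radical ring with a non-abelian simple adjoint group.

In this paper we show that adjoint groups can be simple in the strongest
possible sense. Every non-zero radical subalgebra of a division algebra
embeds in a radical algebra of the same cardinality whose adjoint group
has exactly two conjugacy classes (Theorem~\ref{main}). It follows that,
for each prime $p$, there is a countable two-sided brace with simple
multiplicative group that contains all finite two-sided braces of
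additive exponent $p$ (Corollary~\ref{matrices}). We then determine the
amenable groups that embed in adjoint groups in characteristic zero
(Corollary~\ref{amenable}), and we apply this to structure groups of
finite solutions, including those of \cite{BCJO}
(Corollary~\ref{structure}). All the braces that we construct are
infinite. The finite versions of the two problems above are not solved
here.

The scheme of the construction is that of Higman, Neumann and Neumann
\cite{HNN}, who embedded every torsion-free group in a group with two
conjugacy classes by adjoining conjugating elements one at a time. Cohn
\cite{C2} showed that conjugating elements can also be adjoined to
division rings, and we rely on his theory of free ideal rings. For a
radical ring there is an additional requirement. The conjugating element
$u$ has to lie in the adjoint group, so $u-1$ and the given ring must be
contained in a common radical ring. Proposition~\ref{hnn}, which is the
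new step, shows that this can always be achieved.

\section{Preliminary results}\label{prelim}

We first fix the terminology. Write $r(x,y)=(\sigma_x(y),\gamma_y(x))$.
\bigskip

\noindent{\bf Convention.} A solution is a set-theoretic solution
$(X,r)$ of the Yang-Baxter equation such that $r^2=\id$ and all the maps
$\sigma_x$ and $\gamma_x$ are bijective. The letter $K$ denotes a field,
and algebras are associative $K$-algebras.
\bigskip

The structure group $G(X,r)$ has generating set $X$ and defining
relations $xy=\sigma_x(y)\gamma_y(x)$. The permutation group
$\mathcal{G}(X,r)$ is the group generated by the maps $\sigma_x$.
Identifying $x$ and $y$ whenever $\sigma_x=\sigma_y$ gives a new
solution, the retraction. A solution is irretractable if
$x\mapsto\sigma_x$ is injective. It is a multipermutation solution if
finitely many retractions reduce it to a point.

Let $J$ be an algebra, let $R=K\oplus J$ be the algebra obtained by
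adjoining an identity, and let $\eps\colon R\longrightarrow K$ be the
homomorphism with kernel $J$. Then $J$ is radical if $1+J$ is a group
under multiplication, and we identify the adjoint group with $1+J$. This
group has exactly two conjugacy classes if and only if $J\neq0$ and, for
all non-zero $x,y\in J$, there exists $u\in1+J$ with $uxu^{-1}=y$. If $J$
is a radical subalgebra of a division algebra $D$, then $-1\notin J$.
Hence $K\cap J=0$, and $R$ is a subalgebra of $D$.

Homomorphisms are applied to matrices entrywise. We denote the matrix
units by $e_{ij}$, and we put $t_{ij}(a)=1+ae_{ij}$ for $i\neq j$. The
following lemma is standard.

\begin{lemma}\label{gauss}
Let $J$ be a radical algebra and $R=K\oplus J$. Every matrix in
$1+M_n(J)$ is a product of matrices $t_{ij}(a)$, with $a\in J$, and a
diagonal matrix with diagonal entries in $1+J$. If $A\in M_n(R)$ and
$\eps(A)$ is invertible, then $A$ is invertible over $R$.
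\end{lemma}
\begin{proof}
The first diagonal entry of a matrix in $1+M_n(J)$ is a unit. So the
other entries of the first row and the first column can be cleared by
elementary operations with multipliers in $J$. The remaining block lies
in $1+M_{n-1}(J)$, and the first assertion follows by induction. For the
second, apply the first to $\eps(A)^{-1}A$.
\end{proof}

The next lemma produces radical subalgebras. It is a form of Cohn's
rational closure \cite[Chapter~7]{C3}.

\begin{lemma}\label{closure}
Let $T$ be a unital algebra and $D$ a division algebra, and let
$\varphi\colon T\longrightarrow D$ and $\eps\colon T\longrightarrow K$ be
unital algebra homomorphisms. Suppose that $\varphi(A)$ is invertible
for every square matrix $A$ over $T$ such that $\eps(A)$ is invertible.
Then $\varphi(\ker\eps)$ is contained in a radical subalgebra $J$ of $D$
with $|J|\leq\max(|T|,\aleph_0)$.
\end{lemma}
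\begin{proof}
Let $\Sigma$ be the set of square matrices $A$ over $T$ with $\eps(A)$
invertible. In the formulas below, matrices over $T$ are evaluated in
$D\times K$ by means of $(\varphi,\eps)$. By hypothesis, the members of
$\Sigma$ become invertible. Let $P\subseteq D\times K$ be the set of all
elements $cA^{-1}b$, where $A\in\Sigma$, $c$ is a row over $T$ and $b$ is
a column over $T$. This set contains the image of $T$. It is a
subalgebra, since
\begin{align*}
c_1A_1^{-1}b_1+c_2A_2^{-1}b_2&=
\begin{pmatrix}c_1&c_2\end{pmatrix}
\begin{pmatrix}A_1&0\\0&A_2\end{pmatrix}^{-1}
\begin{pmatrix}b_1\\b_2\end{pmatrix},\\
c_1A_1^{-1}b_1\cdot c_2A_2^{-1}b_2&=
\begin{pmatrix}c_1&0\end{pmatrix}
\begin{pmatrix}A_1&-b_1c_2\\0&A_2\end{pmatrix}^{-1}
\begin{pmatrix}0\\b_2\end{pmatrix}.
\end{align*}
Suppose that $s=cA^{-1}b\in P$ has non-zero second coordinate. Over
$D\times K$ we have
$$E=\begin{pmatrix}A&b\\c&0\end{pmatrix}=
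\begin{pmatrix}1&0\\cA^{-1}&1\end{pmatrix}
\begin{pmatrix}A&0\\0&-s\end{pmatrix}
\begin{pmatrix}1&A^{-1}b\\0&1\end{pmatrix}.$$
The second coordinate of this equality shows that $E\in\Sigma$. Hence
$E$ is invertible over $D\times K$, and so is $s$. The last diagonal
entry of $E^{-1}$ is $-s^{-1}$, and therefore $s^{-1}\in P$.

Let $J=\{d\in D\mid(d,0)\in P\}$. This is a subalgebra of $D$ that
contains $\varphi(\ker\eps)$ and satisfies the bound on the cardinality.
If $d\in J$, then $(1+d,1)$ has an inverse $(1+d',1)$ in $P$, and
$d'\in J$. Thus $J$ is radical.
\end{proof}

Recall that a semifir is a non-zero unital ring in which every finitely
generated right ideal is free of unique rank. An $n\times n$ matrix is
full if it is not the product of an $n\times k$ matrix and a $k\times n$
matrix with $k<n$. The following theorem of Cohn (see \cite{C2} and
\cite[Section~7.5]{C3}) is the only external result used in the main
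construction.

\begin{theorem}\label{cohn}
Every semifir $S$ is a subring of a division ring $D'$, generated by $S$
as a division ring, over which every full matrix over $S$ is invertible.
\end{theorem}

Let $D$ be a division ring and $M$ a $D$-bimodule. The tensor ring of $M$
is the graded ring $S=\bigoplus_{k\geq0}S_k$, where $S_0=D$ and
$S_{k+1}=S_k\otimes_DM$. The facts about $S$ that we need belong to the
theory of the weak algorithm \cite[Chapter~2]{C3}. We include a proof.

\begin{lemma}\label{tensor}
Let $S$ be the tensor ring of a bimodule $M$ over a division ring $D$.
\begin{itemize}
\item[(i)] $S$ is a semifir.
\item[(ii)] Suppose that $L\in M_n(S)$ is not full and that its entries
have degree at most $1$. Then there exist an $a\times n$ matrix $X$ over
$D$ of rank $a$ and an $n\times b$ matrix $Y$ over $D$ of rank $b$ such
that $a+b>n$ and $XLY=0$.
\end{itemize}
\end{lemma}
\begin{proof}
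Let $N$ be a submodule of the right module $S^n$. Let $N_k\subseteq S_k^n$
be the set of components of degree $k$ of the elements of $N$ of degree
at most $k$. It is a right $D$-subspace, and $N_kM\subseteq N_{k+1}$. Put
$V_0=N_0$, and choose subspaces $V_{k+1}$ with
$N_{k+1}=N_kM\oplus V_{k+1}$. The multiplication map
$S_k^n\otimes_DM\longrightarrow S_{k+1}^n$ is bijective, and tensoring
over $D$ preserves injective maps. By induction on $k$, multiplication
gives an isomorphism
$$\bigoplus_{j=0}^kV_j\otimes_DS_{k-j}\longrightarrow N_k.$$
Choose a $D$-basis of each $V_j$, and lift each of its members to an
element of $N$ of degree $j$. Let $(p_i)$ be the family of all these
lifts. Surjectivity of the above maps shows, by induction on the degree,
that the $p_i$ generate $N$. Their injectivity shows that
\begin{equation}\label{degree}
\deg\Big(\sum_ip_iq_i\Big)=\max_i\,(\deg p_i+\deg q_i)
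\end{equation}
for all $q_i\in S$, almost all zero, where $\deg0=-\infty$. Hence the
$p_i$ form a basis of $N$. Since there is a ring homomorphism
$S\longrightarrow D$, the rank of a free $S$-module is unique and does
not exceed the cardinality of any generating set. This proves $(i)$.

If $L$ is not full, then its columns lie in a submodule $N$ of $S^n$ with
fewer than $n$ generators. So the basis $(p_i)$ has fewer than $n$
members. Express the columns of $L$ in this basis. By (\ref{degree}),
only the $p_i$ of degree $0$ or $1$ occur, and those of degree $1$ have
coefficients in $D$. Therefore
$$L=P_0Q_1+P_1Q_0,$$
where $P_0$ is an $n\times k_0$ matrix over $D$, $Q_0$ is a $k_1\times n$
matrix over $D$, and $k_0+k_1<n$. Put $a=n-k_0$ and $b=n-k_1$. We can
choose $X$ and $Y$, of the required sizes and ranks, with $XP_0=0$ and
$Q_0Y=0$. This proves $(ii)$.
\end{proof}

\section{The main construction}\label{constr}

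In this section we construct radical algebras in which all non-zero
elements are conjugate. We begin with a single pair of elements.

\begin{proposition}\label{hnn}
Let $J$ be a radical subalgebra of a division algebra $D$, and let
$x,y\in J$ be non-zero. Then there exist a division algebra
$D'\supseteq D$, a radical subalgebra $J'$ of $D'$ and an element
$u\in1+J'$ such that $J\subseteq J'$, $|J'|=|J|$ and $uxu^{-1}=y$.
\end{proposition}
\begin{proof}
Let $R=K\oplus J\subseteq D$. A non-zero polynomial in $K[t]$ has the form
$t^kh$ with $h(0)\neq0$. Its value at $x$ is the product of $x^k$ and a
unit of $R$, so it is not zero. Thus $x$ is transcendental over $K$, and
the same holds for $y$. In particular $J$ is infinite. With $F=K(t)$, we
obtain two embeddings $f\mapsto f(x)$ and $f\mapsto f(y)$ of $F$ in $D$.

Let $M=D\otimes_FD$, where $F$ acts on the first factor from the right
through $f\mapsto f(y)$, and on the second factor from the left through
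$f\mapsto f(x)$. Let $S$ be the tensor ring of the $D$-bimodule $M$, and
let $u=1\otimes1\in M$. Then $K$ is central in $S$ and
\begin{equation}\label{intertwine}
f(y)u=uf(x),\quad\mbox{for all }f\in F.
\end{equation}
By Lemma~\ref{tensor}$(i)$, there is a division ring $D'\supseteq S$ as in
Theorem~\ref{cohn}. Since $S$ generates $D'$, the field $K$ is central in
$D'$.

Let $T$ be the free product of the unital $K$-algebras $R$ and $K[z]$.
Define $\varphi\colon T\longrightarrow S\subseteq D'$ to be the identity on
$R$, with $\varphi(z)=u$. Extend $\eps\colon R\longrightarrow K$ to $T$ by
$\eps(z)=1$. We claim that $\varphi$ and $\eps$ satisfy the hypothesis of
Lemma~\ref{closure}.

Let $L$ be a square matrix over $T$ with $\eps(L)$ invertible. We first
apply Higman's linearization \cite{H}. If $L=L_0+pq$, where $p$ is a
column and $q$ is a row, then
$$\begin{pmatrix}1&-p\\0&1\end{pmatrix}
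\begin{pmatrix}L_0&p\\-q&1\end{pmatrix}
\begin{pmatrix}1&0\\q&1\end{pmatrix}=
\begin{pmatrix}L&0\\0&1\end{pmatrix}.$$
So $L$ may be replaced by the middle factor without affecting the
invertibility of $\varphi(L)$ or of $\eps(L)$. The entries of $L$ are sums
of terms $r_0zr_1\cdots zr_k$ with $r_i\in R$. The replacement allows us
to split a term with $k\geq2$ into two terms, each with fewer occurrences
of $z$. After finitely many steps, all terms have $k\leq1$. We may thus
assume that
$$L=A+BzC,$$
where $A$, $B$ and $C$ are matrices over $R$ of sizes $n\times n$,
$n\times m$ and $m\times n$, respectively.

Suppose that $\varphi(L)=A+BuC$ is not invertible over $D'$. Then it is
not full over $S$. Let $X$ and $Y$ be the matrices given by
Lemma~\ref{tensor}$(ii)$, of ranks $a$ and $b$ with $a+b>n$. Separating
the components of degrees $0$ and $1$, we get
\begin{equation}\label{hollow}
XAY=0\quad\mbox{and}\quad XBuCY=0.
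\end{equation}
Regard $D^a$ as a right vector space over $F$ through $f\mapsto f(y)$.
Let $U$ be the kernel of the $F$-linear map
$$F^m\longrightarrow D^a,\qquad v\mapsto XB\,v(y),$$
and let $s=\dim_FU$. The quotient of $K[t]^m$ by $U\cap K[t]^m$ is finitely
generated and torsion-free, hence free. Therefore there exists
$W\in GL_m(K[t])$ whose first $s$ columns form a basis of $U$. Put
$$B'=B\,W(y)\quad\mbox{and}\quad C'=W(x)^{-1}C.$$
Both $W$ and $W^{-1}$ have polynomial entries, so $B'$ and $C'$ are
matrices over $R$. By (\ref{intertwine}), we have $B'uC'=BuC$.

Let $b_1,\dots,b_m$ be the columns of $XB'$, and write $C'Y=(c_{jl})$. By
the choice of $W$, we have $b_1=\dots=b_s=0$, while $b_{s+1},\dots,b_m$ are
linearly independent over $F$. The second equality in (\ref{hollow})
says that
$$\sum_{j=s+1}^mb_j\otimes c_{jl}=0\quad\mbox{in }D^a\otimes_FD,$$
for every $l$. Hence $c_{jl}=0$ for all $j>s$. So the first $s$ columns of
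$XB'$ and the last $m-s$ rows of $C'Y$ are zero. It follows that the
ordinary product $XB'C'Y$, taken over $D$, is zero. Together with
(\ref{hollow}), this gives
\begin{equation}\label{contra}
X(A+B'C')Y=0.
\end{equation}

On the other hand, $\eps(x)=\eps(y)=0$, and thus
$$\eps(A+B'C')=\eps(A)+\eps(B)W(0)W(0)^{-1}\eps(C)=\eps(L).$$
By Lemma~\ref{gauss}, the matrix $A+B'C'$ is invertible over $R$. So the
$b$ columns of $(A+B'C')Y$ are right linearly independent over $D$. By
(\ref{contra}), they lie in the kernel of $X$, which has dimension $n-a$.
This contradicts $a+b>n$, and the claim is proved.

By Lemma~\ref{closure}, there is a radical subalgebra $J'$ of $D'$ that
contains $\varphi(\ker\eps)$, with $|J'|\leq|T|=|J|$. In particular,
$J\subseteq J'$ and $u-1\in J'$. Finally, $yu=ux$ by (\ref{intertwine}).
\end{proof}

\begin{theorem}\label{main}
Let $J_0$ be a non-zero radical subalgebra of a division algebra. Then
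$J_0$ is a subalgebra of a radical algebra $J$ such that the following
conditions hold.
\begin{itemize}
\item[(i)] $J$ is contained in a division algebra, and $|J|=|J_0|$.
\item[(ii)] The adjoint group $1+J$ has exactly two conjugacy classes.
\item[(iii)] $(J,+,\circ)$ is a simple two-sided brace whose
multiplicative group is a non-abelian simple group.
\end{itemize}
Such algebras $J$ exist over every field $K$ and in every infinite
cardinality $\kappa\geq|K|$.
\end{theorem}
\begin{proof}
Consider pairs $(D,I)$, where $I$ is a radical subalgebra of the division
algebra $D$. The union of a chain of such pairs is again such a pair.

Let $\kappa=|J_0|$, which is infinite. Well-order the pairs of non-zero
elements of $J_0$ in order type $\kappa$, and apply Proposition~\ref{hnn}
to them successively, taking unions at limit ordinals. We obtain a
radical subalgebra $J_1\supseteq J_0$ of a division algebra, with
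$|J_1|=\kappa$, such that any two non-zero elements of $J_0$ are conjugate
under $1+J_1$. Repeating this process yields a chain
$J_0\subseteq J_1\subseteq J_2\subseteq\cdots$, together with a chain of
division algebras. Its union $J$ satisfies $(i)$ and $(ii)$.

An infinite group with two conjugacy classes is non-abelian and simple.
Every ideal of a brace is a normal subgroup of its multiplicative group.
Hence $(iii)$ holds.

For the last assertion, take the field of rational functions over $K$ in
$\kappa$ variables, and let $J_0$ consist of the fractions $f/g$, where $f$
and $g$ are polynomials with $f(0)=0$ and $g(0)\neq0$.
\end{proof}

\begin{remark}{\rm
The theorem applies, for example, to every non-zero commutative radical
algebra without zero divisors. Some hypothesis on $J_0$ is needed, since
$J$ has no zero divisors. For $K=\F_2$, the algebra $K\oplus J$ is an
infinite local domain with non-zero maximal ideal and only four conjugacy
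classes of elements, namely $\{0\}$, $\{1\}$, $J\setminus\{0\}$ and
$(1+J)\setminus\{1\}$.}
\end{remark}

The algebras of Theorem~\ref{main} contain no non-zero finite subbraces.
Passing to matrices gives simple adjoint groups of a different kind. Let
$M_\infty(J)$ be the algebra of matrices over $J$, indexed by the positive
integers, with finitely many non-zero entries.

\begin{corollary}\label{matrices}
Let $J$ be as in Theorem~\ref{main}. Then $M_\infty(J)$ is a radical
algebra with simple adjoint group, and it contains a copy of every
finite-dimensional nilpotent $K$-algebra. In particular, for every prime
$p$ there is a countable two-sided brace with simple multiplicative group
that contains every finite two-sided brace of additive exponent $p$.
\end{corollary}
\begin{proof}
By Lemma~\ref{gauss}, $\Gamma=1+M_\infty(J)$ is a group. Fix a non-zero
$x\in J$, and write $[g,h]=ghg^{-1}h^{-1}$. Let $H$ be a normal subgroup of
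$\Gamma$ containing an element $h=1+a\neq1$. Choose $n$, $i$ and $j$ with
$a\in M_n(J)$ and $a_{ij}\neq0$. Then
$$h'=[h,t_{j,n+1}(x)]=1+\sum_{k=1}^na_{kj}x\,e_{k,n+1}$$
and
$$[t_{n+2,i}(x),h']=t_{n+2,n+1}(xa_{ij}x).$$
So $H$ contains some $t_{kl}(c)$ with $c\neq0$. Conjugating by the diagonal
matrix with $u\in1+J$ in positions $k$ and $l$, and $1$ elsewhere, gives
$t_{kl}(ucu^{-1})$. Hence $t_{kl}(J)\subseteq H$. The relations
$[t_{kl}(c),t_{lm}(c')]=t_{km}(cc')$, valid for distinct $k,l,m$, allow us
to change either index. Therefore $t_{kl}(J)\subseteq H$ for all $k\neq l$.

For $u\in1+J$, let $d_k(u)\in\Gamma/H$ be the class of the diagonal matrix
with $u$ in position $k$ and $1$ elsewhere. By Lemma~\ref{gauss}, the
images of the homomorphisms $d_k$ generate $\Gamma/H$. With $w=1+x^2$, we
have
$$\begin{pmatrix}1&x\\0&1\end{pmatrix}\begin{pmatrix}1&0\\x&1\end{pmatrix}
=\begin{pmatrix}1&0\\xw^{-1}&1\end{pmatrix}
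\begin{pmatrix}w&0\\0&w^{-1}\end{pmatrix}
\begin{pmatrix}1&w^{-1}x\\0&1\end{pmatrix}.$$
Thus $d_k(w)=d_l(w)$ for $k\neq l$. The images of $d_k$ and $d_l$ commute,
so $d_k(w)$ is central in the image of $d_k$. As $1+J$ is a non-abelian
simple group and $w\neq1$, the homomorphism $d_k$ is trivial. Hence
$H=\Gamma$.

A finite-dimensional nilpotent algebra $N$ acts faithfully on $K\oplus N$
by left multiplication. In a suitable basis it acts by strictly upper
triangular matrices $(\alpha_{kl})$ over $K$. The map
$(\alpha_{kl})\mapsto\sum_{k<l}\alpha_{kl}x^{l-k}e_{kl}$ embeds $N$ in
$M_\infty(J)$. Finally, a finite two-sided brace of additive exponent $p$
is a finite radical $\F_p$-algebra, and so it is nilpotent. The last
assertion follows on taking $K=\F_p$ and $J$ countable.
\end{proof}

\section{Permutation groups and structure groups}

We first consider the solution defined by an algebra $J$ as in
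Theorem~\ref{main}. Every left brace $B$ carries the solution
$$r(a,b)=(\lambda_a(b),\lambda^{-1}_{\lambda_a(b)}(a)),$$
where $\lambda_a(b)=a\circ b-a$ (see \cite{R,CJO}). For $B=J$ we have
$\lambda_a(b)=(1+a)b$. All the maps $\sigma_a$ and $\gamma_a$ of this
solution fix $0$, so $r$ restricts to a solution on $X=J\setminus\{0\}$.

\begin{proposition}
The solution $(X,r)$ is irretractable, its automorphism group is
transitive on $X$, and $\mathcal{G}(X,r)\cong1+J$. In particular,
$\mathcal{G}(X,r)$ is an infinite group with exactly two conjugacy
classes.
\end{proposition}
\begin{proof}
Since $J$ lies in a division algebra, $1+J$ acts faithfully on $X$ by left
multiplication. The maps $\sigma_a$, for $a\in X$, are the images of the
non-identity elements of $1+J$. Hence they are distinct, and they generate
a group isomorphic to $1+J$. Conjugation by an element of $1+J$ is a ring
automorphism of $J$, and thus an automorphism of $(X,r)$. These
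automorphisms act transitively on $X$ by Theorem~\ref{main}$(ii)$.
\end{proof}

We now turn to the subgroups of adjoint groups. We say that a group $G$
is locally $K$-indicable if $\Hom(H,(K,+))\neq0$ for every non-trivial
finitely generated subgroup $H$ of $G$. In characteristic $0$ this means
that every such $H$ maps onto $\Z$, that is, $G$ is locally indicable. In
characteristic $p$ it means that every such $H$ maps onto $\Z/(p)$.

Let $\eps\colon K[G]\longrightarrow K$ be the augmentation map. The next
lemma is due to Howie and Schneebeli \cite{HS}. We give a short proof of
the form that we need.

\begin{lemma}\label{howie}
Let $G$ be locally $K$-indicable, and let $A$ be an $m\times n$ matrix over
$K[G]$ such that $\eps(A)$ has rank $n$. If $v\in K[G]^n$ and $Av=0$, then
$v=0$.
\end{lemma}
\begin{proof}
Suppose not. After deleting columns, we may assume that all the
coordinates $v_j$ are non-zero. Among all such counterexamples, of all
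sizes, choose one for which $\sum_j(|\supp v_j|-1)$ is minimal. We may
multiply $v_j$ on the left by $g^{-1}$ and the $j$th column of $A$ on the
right by $g$, for any $g\in G$. So we may assume that $1\in\supp v_j$ for
all $j$.

Let $H$ be the subgroup generated by the supports of the $v_j$. Write
$A=\sum_ggA_g$, where $g$ runs through representatives of the left cosets
of $H$ and each $A_g$ is a matrix over $K[H]$. Then $A_gv=0$ for all $g$,
and $\eps(A)=\sum_g\eps(A_g)$. Replacing $A$ by the matrix obtained by
stacking the non-zero $A_g$, we may assume that $A$ is a matrix over
$K[H]$. If $H=\{1\}$, then $A=\eps(A)$ and $v=0$, a contradiction.

So $H$ has a normal subgroup $N$ such that $H/N$ is infinite cyclic, or
cyclic of order $p=\operatorname{char}K$. The image $\bar A$ of $A$ over the
commutative ring $K[H/N]$ has an $n\times n$ minor with non-zero
augmentation. This minor is not a zero divisor, because $K[H/N]$ is a
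domain in the first case and a local ring in the second. Hence $\bar A$
is injective on $K[H/N]^n$.

Choose a transversal of $N$ in $H$. It gives bases of $K[H]^n$ and
$K[H]^m$ as free right $K[N]$-modules. In these bases $A$ becomes a
column-finite matrix over $K[N]$. The augmentation of this matrix is the
matrix of $\bar A$ as a $K$-linear map, so its columns are linearly
independent. Keep only the columns for which the new coordinate of $v$ is
non-zero, and the finitely many rows that are non-zero in these columns.
This is a new counterexample, and the total size of the supports of the
coordinates has not changed. However, some $\supp v_j$ contains both $1$
and an element outside $N$, so the number of coordinates has increased.
This contradicts the minimality.
\end{proof}

The implication $(i)\Rightarrow(iii)$ below is an application of
Nakayama's lemma, closely related to the results of \cite{ADS}.

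\begin{theorem}\label{subgroups}
For a group $G$, consider the following conditions.
\begin{itemize}
\item[(i)] $G$ embeds in the adjoint group of a radical $K$-algebra.
\item[(ii)] $G$ embeds in the adjoint group of a radical $K$-algebra $J$
such that $1+J$ has exactly two conjugacy classes and
$|J|=\max(|G|,|K|,\aleph_0)$.
\item[(iii)] $G$ is locally $K$-indicable.
\end{itemize}
Then $(ii)\Rightarrow(i)\Rightarrow(iii)$. If $K[G]$ is a right Ore domain,
then the three conditions are equivalent.
\end{theorem}
\begin{proof}
Clearly $(ii)$ implies $(i)$. Let $J$ be a radical algebra, $R=K\oplus J$,
and let $H=\langle h_1,\dots,h_k\rangle$ be a subgroup of $1+J$ with
$\Hom(H,K)=0$. Let $\omega$ be the augmentation ideal of $K[H]$. The dual
of the vector space $\omega/\omega^2$ is $\Hom(H,K)$, so $\omega=\omega^2$.
Hence the image $I$ of $\omega$ in $J$ satisfies $I=I^2$. The left ideal
$RI=\sum_iR(h_i-1)$ is finitely generated, and
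$RI=RI^2\subseteq J\cdot RI$. By Nakayama's lemma $RI=0$, and thus
$H=\{1\}$. So $(i)$ implies $(iii)$.

Suppose that $(iii)$ holds and that $K[G]$ is a right Ore domain, with
division ring of fractions $D$. By Theorem~\ref{main}, we may assume that
$G\neq\{1\}$. Let $A\in M_n(K[G])$ with $\eps(A)$ invertible. By
Lemma~\ref{howie}, $A$ is injective on $K[G]^n$. Taking a common right
denominator, we see that $A$ is injective on $D^n$, and hence invertible
over $D$. By Lemma~\ref{closure}, the augmentation ideal of $K[G]$ lies in
a radical subalgebra $J_0$ of $D$, which has cardinality
$\max(|G|,|K|,\aleph_0)$. Then $G\subseteq1+J_0$, and $(ii)$ follows from
Theorem~\ref{main}.
\end{proof}

\begin{remark}{\rm
By Theorem~\ref{subgroups}, no non-trivial finitely generated subgroup of
the adjoint group of a radical algebra is perfect. So the simple groups
of Theorem~\ref{main} and Corollary~\ref{matrices} cannot be chosen
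finitely generated.}
\end{remark}

\begin{corollary}\label{amenable}
Let $K$ have characteristic zero. An amenable group $G$ embeds in the
adjoint group of a radical $K$-algebra if and only if it is locally
indicable. In this case $G$ satisfies condition $(ii)$ of
Theorem~\ref{subgroups}.
\end{corollary}
\begin{proof}
The group algebra of a locally indicable group over a field is a domain
\cite{H}. By a theorem of Tamari, a group algebra of an amenable group
that is a domain is an Ore domain (see \cite{Ba}). Now apply
Theorem~\ref{subgroups}.
\end{proof}

Let $(X,r)$ be a finite solution. Then $G(X,r)$ is torsion-free, and it is
an extension of a finitely generated free abelian group by the finite
group $\mathcal{G}(X,r)$ \cite{ESS,GIVdB}. In \cite[Theorem~4.4]{BCJO} it is
shown that $G(X,r)$ is not poly-(infinite cyclic) for a family of
square-free solutions. Bachiller, Ced\'o and Vendramin \cite{BCV} later
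proved that $G(X,r)$ is poly-(infinite cyclic) if and only if $(X,r)$ is a
multipermutation solution. Combining their theorem with the results
above, we see that a single adjoint group detects this property.

\begin{corollary}\label{structure}
There is a countable radical $\Q$-algebra $J$, whose adjoint group has
exactly two conjugacy classes, such that the following conditions are
equivalent for every finite solution $(X,r)$.
\begin{itemize}
\item[(i)] $(X,r)$ is a multipermutation solution.
\item[(ii)] $G(X,r)$ embeds in $1+J$.
\item[(iii)] $G(X,r)$ embeds in the adjoint group of some radical
$\Q$-algebra.
\end{itemize}
On the other hand, if $(X,r)$ is any finite solution such that
$\mathcal{G}(X,r)$ is a $p$-group, then $G(X,r)$ embeds in the adjoint
group of a countable radical $\F_p$-algebra, and this adjoint group can be
chosen with exactly two conjugacy classes.
\end{corollary}
\begin{proof}
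Up to isomorphism there are countably many finite multipermutation
solutions. Let $G$ be the restricted direct product of their structure
groups. Every finitely generated subgroup of $G$ is poly-(infinite
cyclic), so $G$ is a countable amenable locally indicable group.
Corollary~\ref{amenable} gives an algebra $J$ for which $(i)$ implies
$(ii)$. Clearly $(ii)$ implies $(iii)$. If $(iii)$ holds, then $G(X,r)$ is
locally indicable. All its subgroups are finitely generated, so induction
on the Hirsch length shows that it is poly-(infinite cyclic). Thus $(i)$
holds by \cite{BCV}.

Suppose now that $\mathcal{G}(X,r)$ is a $p$-group. Let $A$ be a free
abelian normal subgroup of $G(X,r)$ with quotient $\mathcal{G}(X,r)$. The
normal subgroups $A^{p^k}$ have $p$-power index and trivial intersection.
So every non-trivial subgroup of $G(X,r)$ has a non-trivial finite
$p$-group as a quotient, and $G(X,r)$ is locally $\F_p$-indicable. The
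algebra $\F_p[G(X,r)]$ is noetherian. It is a domain, as is every group
algebra of a torsion-free solvable-by-finite group over a field
\cite{KLM}. Hence it is an Ore domain, and Theorem~\ref{subgroups}
applies.
\end{proof}

For example, consider the irretractable square-free solutions
$(X(A,B,I),r)$ of \cite[Theorem~3.3]{BCJO}, with $A$ and $B$ finite abelian
$p$-groups and $I$ finite. Their permutation groups are $p$-groups
\cite[Proposition~4.1]{BCJO}. So their structure groups embed in adjoint
groups with two conjugacy classes in characteristic $p$, but in no adjoint
group of a radical algebra of characteristic zero.

We do not know whether the hypothesis that $K[G]$ is an Ore domain can be
removed from Theorem~\ref{subgroups}.

\end{document}
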